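\documentclass[12pt]{article}

\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fl}{\lfloor\mu\rfloor}

\begin{document}

\title{The dimension of the set of points\\ with two prescribed uniform exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marnat proved that every pair of uniform exponents of Diophantine approximation allowed by German's transference inequalities is attained by uncountably many points of $\mathbb{R}^n$. We compute the packing dimension of the set of these points, for every $n\geq2$ and every pair. We also give an upper bound for its Hausdorff dimension, which is exact along one side of the spectrum and on a region with nonempty interior when $n\geq 3$. In particular we obtain, in every dimension, the Hausdorff dimension of the set of linear forms with a given uniform exponent. The proofs use the variational principle of Das, Fishman, Simmons and Urba\'nski.
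\end{abstract}

\section{Introduction}

Fix an integer $n\geq2$. By a \emph{point} we always mean an element $\bt=(\theta_1,\ldots,\theta_n)$ of $\mathbb{R}^n$ whose coordinates, together with $1$, are linearly independent over $\mathbb{Q}$. Consider the two systems of inequalities
\[
0<\max_{1\leq i\leq n}|x_i|\leq H,\qquad |x_0+\theta_1x_1+\cdots+\theta_nx_n|\leq H^{-v},
\]
and
\[
0<|x_0|\leq H,\qquad \max_{1\leq i\leq n}|\theta_ix_0-x_i|\leq H^{-v}.
\]
The uniform exponent $\hat\omega(\bt)$ is the supremum of the numbers $v$ for which the first system has an integer solution for all large $H$. The second system defines $\hat\lambda(\bt)$ in the same way. In \cite{Mar}, these exponents are also written $\hat\omega_{n-1}$ and $\hat\omega_0$.

For $n=2$, V.~Jarn\'ik \cite{Jar} found the identity $\hat\lambda+1/\hat\omega=1$. In higher dimension, O.~German \cite{Ger} replaced it by two inequalities, and A.~Marnat \cite{Mar} proved that these describe the spectrum. Their sharpness was shown independently by W.~M.~Schmidt and L.~Summerer \cite{SSJar}. Put
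\[
\cE(w,\lambda)=\{\bt : \hat\omega(\bt)=w,\ \hat\lambda(\bt)=\lambda\},\qquad
\cE^+(w,\lambda)=\{\bt : \hat\omega(\bt)\geq w,\ \hat\lambda(\bt)\geq\lambda\}.
\]
All formulas are read as limits when $w=\infty$.

\begin{thm}[German, 2012; Marnat, 2018]\label{GM}
The set $\cE(w,\lambda)$ is uncountable if
\begin{equation}\label{Ger}\tag{$\ast$}
n\leq w\leq\infty\quad\textrm{and}\quad \frac{w-1}{(n-1)w}\leq\lambda\leq\frac{w-n+1}{w},
\end{equation}
and it is empty otherwise.
\end{thm}

The set $\cE(n,1/n)$ has full measure. We call all other pairs satisfying \eqref{Ger} \emph{admissible}, and we ask for the Hausdorff dimension $\dim_H$ and the packing dimension $\dim_P$ of the corresponding sets.

Most earlier work concerns one exponent at a time. Estimates for the Hausdorff dimension of $\{\hat\omega\geq w\}$ go back to R.~C.~Baker \cite{Bak} and B.~P.~Rynne \cite{Ryn}, among others. For $n=2$, Y.~Bugeaud, Y.~Cheung and N.~Chevallier \cite{BCC} found its value when $w\geq2+\sqrt2$. T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski \cite[\S3]{DFSU} then computed both dimensions for $n=2$ and all $w$. For $n\geq3$, they determined the packing dimension of $\{\hat\omega=w\}$, and gave lower bounds for that of $\{\hat\lambda=\lambda\}$, with the exact value near $\lambda=1$. For the Hausdorff dimensions they obtained asymptotic estimates at both ends of the range, and left exact formulas as an open problem. J.~Schleischitz \cite{Sch} gave lower bounds, sharp in special cases, for sets where certain triples of ordinary and uniform exponents are prescribed. Marnat \cite{MarDim} treated sets defined by ordinary exponents and raised the question for uniform ones.

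Our first result replaces the word ``uncountable'' in Theorem \ref{GM} by an exact dimension, on the whole spectrum.

\begin{thm}\label{ThP}
Let $(w,\lambda)$ be admissible. Write $\mu=1/\lambda$ and
\[
F_k(z)=n-1-\frac{(n-2)(n-1-kz)}{(n-1)\mu-1-z}.
\]
Then $\cE(w,\lambda)$ and $\cE^+(w,\lambda)$ both have packing dimension
\[
D(w,\lambda)=
\begin{cases}
\max\left\{n-1,\ n-1+\dfrac{n-(n-1)\lambda w}{w+1}\right\} & \textrm{if } \mu\geq n-1,\\[4mm]
\max\left\{n-2,\ F_n\Bigl(\dfrac1{w-n+1}\Bigr),\ F_2\Bigl(\dfrac{\mu}{w}\Bigr)\right\} & \textrm{if } n-2\leq\mu<n-1,\\[4mm]
\max\left\{\fl,\ F_n\Bigl(\dfrac1{w-n+1}\Bigr)\right\} & \textrm{if } \mu<n-2.
\end{cases}
\]
\end{thm}

For the Hausdorff dimension, we set
\begin{equation}\label{Delta}
\Delta(w,\lambda)=n-\min_{0\leq u<1}\ \frac{1}{w+u}\left(w+(n-1)(\lambda w-1)+\frac{(w-n)u}{1-u}\right).
\end{equation}
When $w\geq2n$, the minimum is at $u=0$, and $\Delta(w,\lambda)=(n-1)(1-\lambda+1/w)$.

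\begin{thm}\label{ThH}
For every admissible pair $(w,\lambda)$, we have
\[
\dim_H\cE(w,\lambda)\leq\dim_H\cE^+(w,\lambda)\leq\Delta(w,\lambda).
\]
Both inequalities are equalities in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda=\dfrac{w-1}{(n-1)w}$;
\item $\lambda\leq\dfrac1{n-1}$ and $w\geq2n^2$.
\end{enumerate}
\end{thm}

We do not determine the Hausdorff dimension on the rest of the spectrum, and we do not claim that the bound is sharp there. Case (a) is however enough to solve the problem of \cite{DFSU} for one linear form in any number of variables.

\begin{cor}\label{CorH}
Put $w_\ast=\frac12\bigl(n+2+\sqrt{n^2+4}\bigr)$. Then
\[
\dim_H\{\bt:\hat\omega(\bt)=w\}=
\begin{cases}
n-\left(\dfrac{\sqrt{w-n}+\sqrt{w^2+2w-n}}{w+1}\right)^{2} & \textrm{if } n<w\leq w_\ast,\\[4mm]
n-2+\dfrac nw & \textrm{if } w_\ast\leq w\leq\infty.
\end{cases}
\]
\end{cor}

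In the same way, Theorem \ref{ThP} settles the packing dimension for simultaneous approximation. Here the new part is the upper bound.

\begin{cor}\label{CorP}
For $1/n<\lambda\leq1$, we have
\[
\dim_P\{\bt:\hat\lambda(\bt)=\lambda\}=\max\left\{\Bigl\lfloor\frac1\lambda\Bigr\rfloor,\ \frac{n^2(1-\lambda)}{n-\lambda}\right\}.
\]
\end{cor}

Section \ref{Param} recalls the variational principle, which expresses both dimensions through an integral over time. In section \ref{Levels} we rewrite it as an integral over heights, whose integrand counts pairs of components. All our upper bounds come from this formula. Theorem \ref{ThP} and Corollary \ref{CorP} are proved in section \ref{DemP}, and Theorem \ref{ThH} and Corollary \ref{CorH} in section \ref{DemH}.

\section{Parametric Geometry of Numbers}\label{Param}

The theory of Schmidt and Summerer \cite{SS1,SS2} and D.~Roy \cite{Roy1,Roy2} describes the logarithms $L_1(q)\leq\cdots\leq L_{n+1}(q)$ of the successive minima of the lattice
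\[
\bigl\{\bigl(e^q(x_0+\theta_1x_1+\cdots+\theta_nx_n),x_1,\ldots,x_n\bigr) : (x_0,\ldots,x_n)\in\mathbb{Z}^{n+1}\bigr\},\qquad q\geq0.
\]
The linear independence of $1,\theta_1,\ldots,\theta_n$ is equivalent to $L_1(q)\to\infty$. By \cite[Proposition 3.1]{Roy2},
\begin{equation}\label{exp}
\limsup_{q\to\infty}\frac{L_1(q)}q=\frac1{1+\hat\omega},\qquad
\liminf_{q\to\infty}\frac{L_{n+1}(q)}q=\frac{\hat\lambda}{1+\hat\lambda}.
\end{equation}
Up to a bounded error, these functions are modelled by Roy's generalized $(n+1)$-systems. We use them in the following form.

\begin{defn}
A \emph{system} is a continuous piecewise linear map $\bP=(P_1,\ldots,P_{n+1}):[0,\infty)\to\mathbb{R}^{n+1}$, with a discrete set of division points, which satisfies the conditions below.
\begin{description}
\item[(S1)] We have $P_1\leq\cdots\leq P_{n+1}$ and $P_1(q)+\cdots+P_{n+1}(q)=q$.
\item[(S2)] Between consecutive division points, one block $P_r=\cdots=P_s$ rises and the other components are constant. The common value of $P_r,\ldots,P_s$ is the \emph{height} of the rising block.
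\item[(S3)] At a division point, the height of the rising block does not jump upwards.
\end{description}
The system is \emph{proper} if $P_1(q)\to\infty$. Its \emph{exponents} are defined by \eqref{exp}, with $P_k$ in place of $L_k$. If $r(t)$ is the least index in the block rising at time $t$, the \emph{cost} of $\bP$ is
\[
C(q)=\int_0^q\bigl(r(t)-1\bigr)\,dt.
\]
\end{defn}

\begin{thm}[Das, Fishman, Simmons, Urba\'nski, 2024]\label{VP}
Let $\mathcal B\subset[0,\infty]^2$ be a Borel set, and let $\mathcal X$ be the set of points $\bt$ with $(\hat\omega(\bt),\hat\lambda(\bt))\in\mathcal B$. If $\mathcal X$ is nonempty, then
\[
\dim_H\mathcal X=n-\inf_{\bP}\ \limsup_{q\to\infty}\frac{C(q)}q,\qquad
\dim_P\mathcal X=n-\inf_{\bP}\ \liminf_{q\to\infty}\frac{C(q)}q,
\]
where $\bP$ runs through the proper systems with exponents in $\mathcal B$.
\end{thm}

This is \cite[Theorem 4.6]{DFSU} for $1\times n$ matrices, applied to conditions which are invariant under bounded perturbations. A template $(f_k)$ of \cite{DFSU} corresponds, up to an additive constant, to the system $P_k(q)=f_k(t)+t/n$, where $q=(1+1/n)t$. The slope and convexity conditions become (S2) and (S3), and the local contraction rate is $n+1-r$.

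\paragraph{Moves.} We describe systems as sequences of moves. In the move $[r,s;v]$, the component $P_r$ rises and takes along $P_{r+1},\ldots,P_s$ as it meets them, until all of them are at height $v$. We write $[r;v]$ for $[r,r;v]$, and empty moves are skipped. The move is allowed if, at its start, $P_s\leq v\leq P_{s+1}$ (with $P_{n+2}=\infty$) and the previous move ended at a height at least $P_r$. During the move, $C$ has slope $r-1$.

When the components are nonnegative, $P_1(q)/q$ is nondecreasing while $P_1$ rises and nonincreasing otherwise. Likewise, $q/P_{n+1}(q)$ is nonincreasing while $P_{n+1}$ rises and increasing otherwise.

\paragraph{Approximating pairs.} An admissible pair can be written $\lambda=a-(an-1)/w$, with $1/(n-1)\leq a\leq1$. Choose finite numbers $w_i\to w$ with $n<w_i<w$, and put $\lambda_i=a-(an-1)/w_i$. These \emph{approximating pairs} are admissible, and $\lambda_i$ tends to $\lambda$ strictly from below. Hence $\lfloor1/\lambda_i\rfloor=\lfloor1/\lambda\rfloor$ for large $i$, and
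\begin{equation}\label{cont}
D(w_i,\lambda_i)\to D(w,\lambda),\qquad \Delta(w_i,\lambda_i)\to\Delta(w,\lambda).
\end{equation}

For an admissible pair with $w<\infty$, we use throughout the notation
\[
\mu=\frac1\lambda\in(1,n),\qquad W=w-n+1,\qquad \eta=\frac1W,\qquad \zeta=\frac\mu w.
\]
The inequalities \eqref{Ger} give $0<\eta\leq\zeta<1$ and $1+(n-1)\zeta\leq\mu\leq n-1+\zeta$. So there is a number $x$ with
\begin{equation}\label{x}
\zeta\leq x\leq1,\qquad \zeta+(n-2)x+1=\mu.
\end{equation}
If $n=2$, we take $x=1$.

\section{Levels and cuts}\label{Levels}

In this section, $(w,\lambda)$ is an admissible pair with $w<\infty$, and $\bP$ is a proper system such that
\begin{equation}\label{hyp}
0<(w+1)P_1(q)\leq q\leq(\mu+1)P_{n+1}(q)\qquad\textrm{for all } q\geq q_0.
\end{equation}
A proper system whose exponents are at least those of a given admissible pair satisfies \eqref{hyp} for each approximating pair, with a suitable $q_0$. By \eqref{cont}, this setting is therefore sufficient for the upper bounds in Theorems \ref{ThP} and \ref{ThH}.

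Put $h_0=P_{n+1}(q_0)$. A \emph{level} is a positive number which is not the value of a component at a division point. For a level $h$, let
\[
c(h,q)=\#\{k : P_k(q)>h\}.
\]
If $h>h_0$, the function $q\mapsto c(h,q)$ increases by jumps from $0$ to $n+1$. The values in $\{1,\ldots,n\}$ that it takes are the \emph{cuts} of $h$. By convention, every element of $\{1,\ldots,n\}$ is a cut of each level $h\leq h_0$.

The statements below concern times $q$ with $P_1(q)>h_0$. For these, $\int_0^\infty c(h,q)\,dh=q$. A \emph{stop} is a division point at which $P_1$ ceases to rise. At a division point, ``the rising block'' may mean either of the two adjacent ones. Parts (ii) and (iii) of the next statement are a variant of \cite[Proposition 2]{Mar}.

\begin{prop}\label{basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A rising block which contains $P_{n+1}$ has at most $\fl+1\leq n$ components. Every level has a cut, and its least cut is at most $\fl+1$.
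\item If the rising block is at height $t$ at time $q$ and at height $t'>t$ at time $q'>q$, then $c(h,q')>c(h,q)$ for every level $h\in(t,t')$.
\item If the rising block is at height $t$ at time $q$, then $q-t\leq\mu P_{n+1}(q)$.
\item If $q$ is a stop and $z=P_1(q)$, then $P_2(q)=z$ and $wz\leq q-z\leq\mu P_{n+1}(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
If the $b$ largest components equal $h$ at a time $q\geq q_0$, then $bh\leq q\leq(\mu+1)h$. This gives (i). By (S3), the rising block passes through every level between $t$ and $t'$, which gives (ii).

For (iii), put $Y=P_{n+1}(q)$. If $t=Y$, we use \eqref{hyp}. Otherwise, let $q'>q$ be the next time at which $P_{n+1}$ starts to rise. By (ii) and \eqref{hyp}, we have $q+Y-t\leq q'\leq(\mu+1)Y$. Finally, (iv) follows from (S3), \eqref{hyp} and (iii).
\end{proof}

We say that a cut $b$ \emph{separates} the integers $i<j$ if $i\leq b<j$. Let $N(h,q)$ be the number of pairs $1\leq i<j\leq n+1$ separated by at least one cut $b\leq c(h,q)$ of $h$.

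\begin{prop}\label{cost}
The difference $C(q)-\int_0^\infty N(h,q)\,dh$ is constant.
\end{prop}

\begin{proof}
Suppose that a block crosses the level $h$, and that $c(h,\cdot)$ jumps from $b$ to $b'$. The block has $b'-b$ components, and its least index is $r=n+2-b'$. The newly separated pairs are those with $b<i\leq b'<j$, so $N(h,\cdot)$ increases by $(b'-b)(r-1)$. The block rises with slope $1/(b'-b)$. Hence the integral has slope $r-1$, as does $C$.
\end{proof}

The constant does not affect the limits in Theorem \ref{VP}. In the proofs of the upper bounds we therefore take $C(q)=\int_0^\infty N(h,q)\,dh$.

Let $N_b=N_b(h)$ be the number of pairs $1\leq i<j\leq b$ separated by a cut of $h$. With $c=c(h,q)$ and $N=N(h,q)$, we have
\begin{equation}\label{count}
N=c(n+1-c)+N_c,\qquad N_c\geq N_b+b(c-b)\geq N_b+c-1\quad\textrm{for every cut } b<c.
\end{equation}
The second relation holds for any integer $c\leq n+1$. By induction, $N_c$ is at least the sum of the cuts smaller than $c$. For a level $h<P_1(q)$, we have $c=n+1$, and so
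\begin{equation}\label{full}
\begin{array}{ll}
N=b(n+1-b)\geq n & \textrm{if $b$ is the only cut of $h$},\\[1mm]
N\geq2n-1 & \textrm{if $h$ has at least two cuts}.
\end{array}
\end{equation}
Indeed, in the second case the largest cut $b$ lies in $[2,n]$, and $N\geq b(n+1-b)+b-1\geq2n-1$.

\section{Proof of Theorem \ref{ThP}}\label{DemP}

\paragraph{Lower bound:} Suppose first that $w$ is finite. If $\mu<n-1$, define $x'\in[\eta,1]$ by $\eta+(n-2)x'+1=\mu$. We consider five finite sequences of moves, called \emph{patterns}, each starting from the origin. The second column gives the range in which the pattern is used.
\[
\begin{array}{lll}
\textrm{O} & \textrm{all } \mu & [n+1;1],\ [3,n;x],\ [1,2;\zeta],\ [2;x],\ [n;1]\\[1mm]
\textrm{I} & \textrm{all } \mu & [n+1-\fl,n+1;1]^\star\\[1mm]
\textrm{II} & \mu\geq n-1 & [2,n+1;\zeta],\ [3,n+1;x],\ [n+1;1],\ [1;\zeta]^\star,\ [2;x],\ [n;1]\\[1mm]
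\textrm{III} & \mu<n-1 & [n+1;1],\ [1,n;\eta],\ [2,n;x']^\star,\ [n;1]\\[1mm]
\textrm{IV} & n-2\leq\mu<n-1\quad & [3,n+1;x],\ [n+1;1],\ [1,2;\zeta],\ [2;x]^\star,\ [n;1]
\end{array}
\]
The configuration $(\zeta,\zeta,x,\ldots,x,1)$, reached in O, II and IV, is the one used in \cite[\S3]{Mar}.

Along each pattern, we have
\begin{equation}\label{pat}
(w+1)P_1(q)\leq q\leq(\mu+1)P_{n+1}(q).
\end{equation}
Indeed, at most $\mu+1$ components are nonzero until $P_{n+1}$ reaches $1$, and the pattern ends at a time $q\leq\mu+1$. Moreover $P_1$ rises during at most one move, at the end of which $q=(w+1)P_1(q)$. In pattern O, each of the two inequalities \eqref{pat} is an equality at some time.

At the end of the starred move, we have $C/q=n-\fl$ in pattern I. In the other patterns we find
\[
\begin{array}{lll}
\textrm{II}: & C=n+(n-2)(x-\zeta)=q+n-1-n\zeta,\quad & q=(w+1)\zeta,\\[1mm]
\textrm{III}: & C=n+(n-1)(x'-\eta)=q+n-1-n\eta, & (n-2)q=(n-1)\mu-1-\eta,\\[1mm]
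\textrm{IV}: & C=n+(n-1)x-\zeta=q+n-1-2\zeta, & (n-2)q=(n-1)\mu-1-\zeta.
\end{array}
\]
Thus $D(w,\lambda)$ is the largest value of $n-C/q$ given by the available starred patterns. We call a pattern which attains it \emph{optimal}.

Now let $(w,\lambda)$ be any admissible pair. We build a system in stages. Stage $2i$ uses pattern O for the approximating pair $(w_i,\lambda_i)$, and stage $2i+1$ uses an optimal pattern for that pair. We start with the move $[1,n+1;1]$.

Suppose that the previous stage ended with a move to the height $p$ of $P_{n+1}$, as every pattern does. Let $b$ be the number of components in the first move of the next pattern, replaced by $2$ if it is $1$. Then $2\leq b\leq\min(n,1+1/\lambda_i)$. Choose $H$ much larger than $p$, and then $T$ much larger than $H$. Perform the moves
\[
[n+1;H],\quad [n+2-b,n;H],
\]
followed by the moves of the pattern with all heights multiplied by $T$. All these moves are allowed.

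During the first move, $P_1/q$ and $q/P_{n+1}$ do not increase. From then until $P_{n+1}$ reaches $T$, only the $b$ largest components move, so that
\[
P_1/q\leq p/H,\qquad q/P_{n+1}\leq b+(n+1)p/H.
\]
From then on, the components and the cost differ by $O(H)$ from those of the pattern dilated by $T$, while $q\geq T$.

Let $p/H$ and $H/T$ tend to $0$ fast enough along the stages. By \eqref{pat} and the stages of type O, the resulting system is proper and has exponents exactly $(w,\lambda)$. By \eqref{cont} and the other stages, $\liminf C(q)/q\leq n-D(w,\lambda)$. Theorem \ref{VP} gives $\dim_P\cE(w,\lambda)\geq D(w,\lambda)$.

\paragraph{Upper bound:} We work in the setting of section \ref{Levels}. Put $\kappa=n-D(w,\lambda)$, so that $0<\kappa\leq n-\fl$. We show that $C(q)-\kappa q$ is bounded below.

This function has slope $r-1-\kappa$. By Proposition \ref{basic}(i), the slope is nonnegative whenever $P_{n+1}$ rises, which happens at arbitrarily large times. It is therefore enough to prove $C(q)\geq\kappa q$ at each large division point $q$ where the slope changes from negative to nonnegative. Fix such a point. Let $t$ be the height at $q$ of the block rising just before $q$, and put
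\[
z=P_1(q),\qquad Y=P_{n+1}(q).
\]
For a level $h<Y$, write $c=c(h,q)$ and
\[
\Phi(h)=N-c-(n-1)=(c-1)(n-1-c)+N_c.
\]
Then
\begin{equation}\label{Phi}
C(q)-q=(n-1)Y+\int_0^Y\Phi(h)\,dh.
\end{equation}
For $h<z$, we have $\Phi=N-2n\geq-n$ by \eqref{full}.

Suppose first that $\mu\geq n-1$. Then $\kappa\leq1$, so $q$ is a stop. On $(z,Y)$ we have $c\leq n-1$, hence $\Phi\geq0$. Proposition \ref{basic}(iv) now gives
\[
\frac{C(q)-q}{q}\geq\frac{(n-1)\lambda(q-z)-nz}{q}\geq\frac{(n-1)\lambda w-n}{w+1}\geq\kappa-1,
\]
as required.

Suppose from now on that $\mu<n-1$, so that $n\geq3$. Put
\[
\gamma=\frac{\kappa-1}{n-2},\qquad K=n-1-\gamma\bigl((n-1)\mu-1\bigr).
\]
Since $(n-1)\eta\leq\mu-1<n-2$, we have $n\eta<n-1$. Also $2\zeta<n-1$. Thus $1\leq D(w,\lambda)<n-1$, that is, $0<\gamma\leq1$. The inequalities $D\geq F_n(\eta)$ and $D\geq F_2(\zeta)$ become
\begin{equation}\label{K}
(n-\gamma)\eta\leq K,\qquad\textrm{and}\qquad (2-\gamma)\zeta\leq K\ \textrm{ if }\mu\geq n-2.
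\end{equation}

\medskip\noindent\emph{Step 1: reduction to an inequality between two integrals.}
Let $J=\int_z^t(n-c)\,dh\geq0$. Since $c\geq1$ on $(t,Y)$, we have
\[
q=\int_0^Yc\,dh\geq z+(n-1)t+Y-J.
\]
Proposition \ref{basic}(iii) gives $t\geq q-\mu Y$, and therefore
\[
(n-2)q\leq\bigl((n-1)\mu-1\bigr)Y-z+J.
\]
Define $\Psi=\Phi-(n-c)$ on $(z,t)$ and $\Psi=\Phi$ on $(t,Y)$, and set
\[
A=-\int_0^z\Phi\,dh,\qquad B=\int_z^Y\Psi\,dh.
\]
By \eqref{Phi} and $\gamma\leq1$, we get $C(q)-\kappa q\geq KY+\gamma z-A+B$. It remains to prove
\begin{equation}\label{goal}
A-B\leq KY+\gamma z.
\end{equation}

\medskip\noindent\emph{Step 2: the levels above $z$.}
We first check that $\Psi\geq0$. The block rising just before $q$ has $r-1<\kappa$, so $r\leq n-\fl$. For $h<t$, it follows that $c\geq\fl+2$. Hence, if $h<t$ or $c=n$, the level $h$ has a cut smaller than $c$, by Proposition \ref{basic}(i). Then \eqref{count} gives $\Phi\geq(c-1)(n-c)\geq n-c$. In the remaining case, $h>t$ and $c\leq n-1$, so $\Psi=\Phi\geq0$. In particular $B\geq0$.

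Since $P_1$ does not rise just after $q$, there is a stop $q'\leq q$ with $P_1(q')=z$. Put $c'=c(h,q')$. By Proposition \ref{basic}(iv), we have $c'\leq n-1$ for $h>z$, and
\begin{equation}\label{mass}
z\leq\zeta Y,\qquad \int_z^Y(c'-1)\,dh=q'-nz-Y\geq Wz-Y.
\end{equation}
We claim that, for every level $h\in(z,Y)$,
\begin{equation}\label{Psi}
\Psi(h)\geq c'-1,\quad\textrm{unless $c'=n-1$ and this is the least cut of $h$}.
\end{equation}
We may assume $c'\geq2$, and then $c'$ is a cut. If $c'<c\leq n-1$, then \eqref{count} gives
\[
\Psi\geq(c-1)(n-1-c)+c'-(n-c)=(c-2)(n-1-c)+c'-1\geq c'-1.
\]
Otherwise $c=c'$ or $c=n$. If $c=c'$, then $h>t$ by Proposition \ref{basic}(ii). So in both cases $\Psi=\Phi$, and \eqref{count} gives
\[
\Psi\geq(c'-1)(n-1-c')+N_{c'}.
\]
The first term is at least $c'-1$ if $c'\leq n-2$. The second is at least $c'-1$ if $c'$ is not the least cut. This proves \eqref{Psi}.

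\medskip\noindent\emph{Step 3: the levels below $z$.}
Let $y$ be the supremum of the levels below $z$ whose only cut is $1$, with $y=0$ if there is none. If $y>0$, the block $P_1=\cdots=P_n$ reached the height $y$ at some time in $[q_0,q]$. At that time $P_{n+1}\geq Wy$, by \eqref{hyp}. Thus $Wy\leq Y$, and $1$ is a cut of every level in $(y,Wy)$. By Proposition \ref{basic}(i), no level has $n$ as its only cut. So \eqref{full} gives, for $h<z$,
\begin{equation}\label{low}
\Phi(h)\geq
\begin{cases}
-n & \textrm{if } h<y,\\
-1 & \textrm{if } y<h<Wy,\\
-2 & \textrm{if } h>Wy.
\end{cases}
\end{equation}

\medskip\noindent\emph{Step 4: proof of \eqref{goal}.}
If $z\leq\eta Y$, then $A\leq nz\leq KY+\gamma z$ by \eqref{K}, and we are done. Assume $z>\eta Y$. By \eqref{K} again, \eqref{goal} then follows from
\begin{equation}\label{goal2}
A-B\leq n\eta Y.
\end{equation}
There are three cases.
\begin{enumerate}[label=\arabic*)]
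\item Suppose that $z\leq Wy$. Then $A\leq(n-1)y+z$ by \eqref{low}. On $(z,Wy)$, the exception in \eqref{Psi} does not occur, because $1$ is a cut. On $(Wy,Y)$, we use $\Psi\geq0\geq c'-1-(n-2)$. With \eqref{mass}, this gives $B\geq Wz-Y-(n-2)(Y-Wy)$. As $B\geq0$ and $\eta<1$,
\[
B\geq\eta B\geq z-(n-1)\eta Y+(n-2)y.
\]
Hence $A-B\leq y+(n-1)\eta Y\leq n\eta Y$.

\item Suppose that $z>Wy$ and $W\leq n-1$. By \eqref{low} and \eqref{mass},
\[
A\leq2z+(n-1-W)y\leq2z+(n-1-W)\eta z=\eta wz\leq\eta\mu Y,
\]
which implies \eqref{goal2}.

\item Suppose that $z>Wy$ and $W>n-1$. Now \eqref{low} gives $A\leq2z$. If $\mu\geq n-2$, then $(2-\gamma)z\leq KY$ by \eqref{K} and \eqref{mass}, and \eqref{goal} follows directly. If $\mu<n-2$, the least cut of each level is at most $n-2$, so the exception in \eqref{Psi} never occurs. Then $B\geq W(z-\eta Y)\geq2(z-\eta Y)$, and $A-B\leq2\eta Y$.
\end{enumerate}
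This proves \eqref{goal}. By Theorem \ref{VP} and \eqref{cont}, we get $\dim_P\cE^+(w,\lambda)\leq D(w,\lambda)$ for every admissible pair. \qed

\begin{proof}[Proof of Corollary \ref{CorP}]
Put $w=(n-1)/(1-\lambda)$. By Theorem \ref{GM}, the set $\{\hat\lambda=\lambda\}$ lies between $\cE(w,\lambda)$ and $\cE^+(w,\lambda)$, so its packing dimension is $D(w,\lambda)$. For this pair, $\lambda w=w-n+1$ and $\zeta=\eta$. If $\mu\geq n-1$, the second term in $D(w,\lambda)$ equals $n^2/(w+1)$. If $\mu<n-1$, then $F_2(\zeta)\leq F_n(\eta)=n^2/(w+1)$. Finally, $1/(w+1)=(1-\lambda)/(n-\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{ThH}}\label{DemH}

For finite $w$, we put
\[
E=w-n,\qquad G=w+(n-1)(\lambda w-1),\qquad g(u)=\frac{1}{w+u}\left(G+\frac{Eu}{1-u}\right),
\]
so that $\Delta(w,\lambda)=n-\min g$. Since $\lambda w\leq W=1+E$, we have $G\leq nW$.

\paragraph{Upper bound:} We work in the setting of section \ref{Levels}. Suppose that $C(q)\leq\kappa q$ for all large $q$, with $0<\kappa<\min g$. We derive a contradiction. From $\kappa<g(0)=G/w$, we get
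\begin{equation}\label{kap}
\alpha:=G-\kappa w>0,\qquad \kappa<1+E,\qquad \kappa<1+(n-1)\lambda\leq n.
\end{equation}

The components $P_1$ and $P_{n+1}$ are unbounded and never rise together. Group the intervals on which $P_1$ rises into maximal \emph{runs} not interrupted by a rise of $P_{n+1}$. Let $\sigma_i$ and $\tau_i$ be the first and the last time of the $i$-th run. After discarding finitely many runs, we have $P_1(q)>h_0$ and $C(q)\leq\kappa q$ for $q\geq\sigma_1$. Put $z_i=P_1(\tau_i)=P_1(\sigma_{i+1})$ and $z_0=P_1(\sigma_1)$.

Let $y_i\leq z_i$ be the larger of the following heights: that of $P_1$ at the first stop of the $i$-th run, and the greatest height reached during this run by the rising block $P_1=\cdots=P_n$, if this block occurs. Set $M_0=0$ and
\[
M_i=M_{i-1}+Ez_i+(z_i-y_i).
\]

\medskip\noindent\emph{Step 1: the cost of the earlier runs.} We claim that, for every division point $q\in[\sigma_i,\tau_i]$,
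\begin{equation}\label{hist}
C(q)\geq M_{i-1}+nP_1(q)+\int_{P_1(q)}^\infty c(n+1-c)\,dh,\qquad c=c(h,q).
\end{equation}
For a level $h$, let $R(h)$ be the sum of the numbers $c(h,\tau_j)$ over the indices $1\leq j<i$ with $z_j<h$. By \eqref{hyp},
\[
\int_0^\infty R(h)\,dh=\sum_{1\leq j<i}\bigl(\tau_j-(n+1)z_j\bigr)\geq E\sum_{1\leq j<i}z_j.
\]
Between $\tau_j$ and $\sigma_{j+1}$, the component $P_{n+1}$ rises and $P_1$ is constant. By Proposition \ref{basic}(ii), each nonzero term of $R(h)$ therefore satisfies
\[
c(h,\tau_j)<c(h,\sigma_{j+1})\leq n.
\]
So these terms are distinct cuts, smaller than $c$ and smaller than the largest cut of $h$. Recall that $N_b$ is at least the sum of the cuts below $b$. By \eqref{count}, we obtain $N\geq c(n+1-c)+R(h)$ for $h>P_1(q)$. Taking for $b$ the largest cut, we also obtain $N\geq n+R(h)$ for $h<P_1(q)$.

If $y_j<h<z_j$ for some $j<i$, the last bound improves by $1$. Indeed, put $b=c(h,\sigma_j)$. Since $P_2(\sigma_j)\leq y_j$ and $P_{n+1}(\sigma_j)\geq z_j$, we have $1\leq b\leq n-1$. All terms of $R(h)$ are smaller than $b$. If $b\geq2$, then $n\geq3$ and
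\[
N\geq b(n+1-b)+R(h)\geq n+1+R(h).
\]
If $b=1$, then $R(h)=0$, and $h$ has a second cut by the definition of $y_j$. Thus $N\geq2n-1\geq n+1$. Integrating these bounds gives \eqref{hist}.

\medskip\noindent\emph{Step 2: the beginning of a run.} We claim that
\begin{equation}\label{rec}
\alpha y_i+M_{i-1}\leq\kappa z_{i-1}.
\end{equation}
Let $Y$ be the constant value of $P_{n+1}$ on $[\sigma_i,\tau_i]$.

Suppose that $y_i$ is the height at the first stop $q$ of the run, and put $s=q-y_i$. By Proposition \ref{basic}(iv), we have $s\geq wy_i$ and $Y\geq\lambda s$. On $(y_i,Y)$ we have $1\leq c\leq n-1$, hence $c(n+1-c)\geq c+n-1$. So \eqref{hist} gives
\[
C(q)\geq M_{i-1}+s+(n-1)(\lambda s-y_i).
\]
On the other hand, $P_1$ rises from $z_{i-1}$ to $y_i$ without interruption on $[\sigma_i,q]$. Therefore
\[
C(q)=C(\sigma_i)\leq\kappa\sigma_i\leq\kappa(s+z_{i-1}).
\]
Since $1+(n-1)\lambda-\kappa>0$, we may replace $s$ by $wy_i$ in the resulting inequality. This gives \eqref{rec}.

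Suppose now that $y_i$ is reached by the block $P_1=\cdots=P_n$. Then $Y\geq Wy_i$ by \eqref{hyp}, and $P_n(\sigma_i)\leq y_i$. Applying \eqref{hist} at $\sigma_i$, we find
\[
M_{i-1}+nY\leq C(\sigma_i)\leq\kappa\bigl(z_{i-1}+(n-1)y_i+Y\bigr).
\]
Since $\kappa<n$, this yields $M_{i-1}+(nW-\kappa w)y_i\leq\kappa z_{i-1}$. As $G\leq nW$, we get \eqref{rec} again.

\medskip\noindent\emph{Step 3: the recurrence.} Put $v_i=M_i/z_i$ for $i\geq1$. By \eqref{rec} and \eqref{kap}, we have $E\leq v_i<\kappa<1+E$. Hence
\[
v_i-E=\frac{M_{i-1}+(z_i-y_i)}{y_i+(z_i-y_i)}<1,
\]
and so this fraction is at least $M_{i-1}/y_i$. Using \eqref{rec} once more, we get for $i\geq2$
\[
1>v_i-E\geq\frac{\alpha v_{i-1}}{\kappa-v_{i-1}}.
\]
Thus $v=\liminf v_i$ satisfies $v<\kappa$ and $v\geq E+uv$, where $u=\alpha/(\kappa-v)>0$. It follows that $u<1$ and $v\geq E/(1-u)$. Then
\[
G-\kappa w=u(\kappa-v)\leq\kappa u-\frac{Eu}{1-u},
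\]
that is, $g(u)\leq\kappa$. This is the desired contradiction. By Theorem \ref{VP} and \eqref{cont}, we get $\dim_H\cE^+(w,\lambda)\leq\Delta(w,\lambda)$ for every admissible pair.

\paragraph{Lower bound in case (a):} We assume $w<\infty$, since $w=\infty$ belongs to case (b). We use a self-similar system, of the kind used for lower bounds in \cite{DFSU,Sch}. Here $G=n+2E$. Put $Y=\lambda w=1+E/(n-1)$, and let $0<u<1/Y$.

The moves $[1,n+1;u]$ and $[2,n+1;1]$ lead from the origin to $(u,1,\ldots,1)$. From there, the cycle
\[
[3,n+1;Y],\quad [1;1],\quad [2;Y],\quad [2,n+1;1/u]
\]
leads to the same configuration dilated by $1/u$. We repeat it indefinitely, with the corresponding dilations. In each cycle, $P_1/q$ has its maximum $1/(w+1)$ at the end of the second move, and $q/P_{n+1}$ has its maximum $(w+Y)/Y=\mu+1$ at the end of the third. So the system is proper, with exponents $(w,\lambda)$.

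The first cycle costs $2E+(Y-1)+n(1/u-Y)=n(1/u-1)+E$. Summing a geometric series, we see that the cost at the start of a cycle, divided by the scale of that cycle, tends to $n+Eu/(1-u)$. Hence $C(q)/q$ tends to $g(u)$ along the ends of the first moves. Between two consecutive such times, $C$ is convex, with slopes $0,1,1,2$. Therefore $\limsup C(q)/q=g(u)$.

If $Ew\geq G$, the minimum of $g$ is $g(0)$, and we let $u$ tend to $0$. If $Ew<G$, then $g'(0)<0$, and the minimum $\kappa<g(0)<2$ is attained at an interior point $u$. The equation $g'(u)=0$ reads
\begin{equation}\label{crit}
(1-u)^2=E/\kappa.
\end{equation}
As $E/\kappa>E/2>E^2/(1+E)^2$, we have $u<1/(1+E)\leq1/Y$, so this value of $u$ is allowed. In both cases Theorem \ref{VP} gives $\dim_H\cE(w,\lambda)\geq\Delta(w,\lambda)$.

\paragraph{Lower bound in case (b):} If $n=2$, either $w$ is finite and case (a) applies, or $\Delta(w,\lambda)=0$. So let $n\geq3$. We first describe a cycle for an admissible pair with $w<\infty$, $\mu>n-1$ and $\lambda w\geq2n$.

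Put $Z=1/(\mu-n+1)$ and $Y_0=\lambda w$. By \eqref{Ger}, we have $Y_0\leq Z$. Let
\[
Y_j=\min(Y_0+2j,Z),\qquad X_j=\frac{(\mu-1)Y_j-1}{n-2}\qquad(0\leq j\leq m),
\]
where $m$ is the first index with $Y_m=Z$. Then
\begin{equation}\label{gap}
0\leq(n-2)(Y_j-X_j)=1-Y_j/Z\leq1.
\end{equation}
In particular $X_m=Z$, and $X_j\geq Y_{j-1}$ for $j\geq1$. Also $X_0=x/\zeta\geq1$ by \eqref{x}. Starting from $(u,1,\ldots,1)$, with $u$ small, the cycle consists of the moves
\[
\begin{array}{ll}
[3,n+1;X_0],\ [n+1;Y_0],\ [1;1],\ [2;X_0],\ [n;Y_0], & \\[1mm]
[n+1;Y_j],\ [2,n;X_j],\ [n;Y_j] & \textrm{for } j=1,\ldots,m,\\[1mm]
[2,n+1;T], &
\end{array}
\]
with $T$ large. The ratio $P_1/q$ has its maximum $1/(w+1)$ at the end of $[1;1]$. Each time $P_{n+1}$ resumes rising, we have $q/P_{n+1}=\mu+1$. After division by $T$, the final configuration is $(1/T,1,\ldots,1)$, and the total cost is $n+o(1)$ as $T\to\infty$.

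We estimate $C/q$ in the limiting situation where $u=0$ and $C=n$ at the start. Let $t_j$ be the time at which $P_{n+1}$ reaches $Y_j$. Then
\[
t_0=w,\qquad C(t_0)=nY_0+(n-2)(X_0-1)=G.
\]
For $0\leq j<m$, adding up the costs of the moves gives
\[
t_{j+1}=\mu Y_j+Y_{j+1},\qquad
C(t_{j+1})=nY_{j+1}+(n-1)(Y_j-1)+(n-2)\sum_{0\leq k<j}(Y_k-X_k).
\]
Put $\kappa_0=2-1/(2n)$. We use \eqref{gap}, together with $\mu>n-1$, $Y_{j+1}\leq Y_j+2$ and $Y_j=Y_0+2j$, to obtain
\[
C(t_{j+1})-\kappa_0t_{j+1}\leq(2n-1-n\kappa_0)Y_j+2(n-\kappa_0)-(n-1)+j
=-\frac{Y_0}{2}+n+1-2\kappa_0<0.
\]

Now let $(w,\lambda)$ be as in (b). Its approximating pairs satisfy $1/\lambda_i>n-1$, and $\lambda_iw_i\geq(w_i-1)/(n-1)\geq2n$ for large $i$. We start as in case (a), and concatenate the suitably dilated cycles of these pairs, with $T$ tending to infinity fast enough. The resulting system is proper and has exponents $(w,\lambda)$. Between any two consecutive times of the form $t_j$, in the same cycle or in successive ones, the slopes of $C$ are nondecreasing. Hence
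\[
\limsup_{q\to\infty}\frac{C(q)}q\leq\max\left\{1+(n-1)\Bigl(\lambda-\frac1w\Bigr),\ \kappa_0\right\}.
\]
The first term equals $n-\Delta(w,\lambda)$. By \eqref{Ger}, it is at least $2-n/w\geq\kappa_0$. Theorem \ref{VP} gives $\dim_H\cE(w,\lambda)\geq\Delta(w,\lambda)$. \qed

\begin{proof}[Proof of Corollary \ref{CorH}]
Let $\lambda$ be as in case (a). By Theorem \ref{GM}, the set $\{\hat\omega=w\}$ lies between $\cE(w,\lambda)$ and $\cE^+(w,\lambda)$, so its Hausdorff dimension is $\Delta(w,\lambda)$. For $w=\infty$, this is $n-2$.

For finite $w$, we have $G=2w-n$, and the condition $Ew\geq G$ means $w\geq w_\ast$. In that range $\min g=g(0)=2-n/w$. For $w<w_\ast$, we insert \eqref{crit} in the equation $g(u)=\kappa$ and find
\[
(w+1)\kappa-2\sqrt{E\kappa}=w.
\]
Solving for $\sqrt\kappa$ gives the stated formula.
\end{proof}

\end{document}
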